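# A short proof that real loci of collapsing Calabi–Yau fibrations carry nowhere-vanishing harmonic 1-forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiu, Platt and Spicer constructed nowhere-vanishing harmonic 1-forms on real loci of K3-fibred Calabi–Yau 3-folds, using fine asymptotics of the collapsing Ricci-flat metric and a parametrix. We give a short proof that uses neither. A harmonic 1-form has the same flux through every fibre, and in the collapsing limit a zero at one point would force the form to be small everywhere. The proof works in every dimension and allows singular fibres over real points of the base.

## 1. Introduction

Let $(X,\omega_X)$ be a compact connected Kähler manifold of dimension $n\ge2$ with a nowhere-vanishing holomorphic $n$-form $\Omega$. Let $f:X\to\mathbb{CP}^1$ be a holomorphic surjection with connected fibres. Let $\sigma$ be an anti-holomorphic involution of $X$ that covers complex conjugation and satisfies $\sigma^*[\omega_X]=-[\omega_X]$. With $\omega_Y$ the Fubini–Study form, put
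$$\omega_t=\omega_X+t^{-1}f^*\omega_Y,\qquad 0<t\le1 .$$
Let $\tilde\omega_t$ be the Ricci-flat Kähler form in the class $[\omega_t]$, and $\tilde g_t$ its Riemannian metric. We call $f$ *Lefschetz* if near each critical point it has the form $z_1^2+\dots+z_n^2$ in holomorphic coordinates.

On any component $L$ of $\operatorname{Fix}(\sigma)$, the map $f$ restricts to a circle-valued map $\theta:L\to\mathbb{RP}^1\cong\mathbb R/2\pi\mathbb Z$.

**Theorem 1.** *Let $L$ be a connected component of $\operatorname{Fix}(\sigma)$ containing no critical point of $f$. Assume that either*

* *(a) $n\ge3$ and $f$ is Lefschetz, or*
* *(b) $f$ has no critical value on $\mathbb{RP}^1$.*

*Then there are $c,t_0>0$ such that, for all $0<t<t_0$, the $\tilde g_t|_L$-harmonic representative $\eta_t$ of $[d\theta]$ satisfies*
$$\min_L|\eta_t|\ \ge\ c\,\max_L|\eta_t|\ >\ 0 .$$

Since $\operatorname{Fix}(\sigma)$ has finitely many components, case (a) with $n=3$ gives the main theorem of Chiu, Platt and Spicer [CPS, Theorem 1.1].

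### Previous work

Such 1-forms are needed in the Joyce–Karigiannis construction of $G_2$-manifolds [JK, §7.5], and were studied numerically in [DPQB]. To our knowledge, the only previous proof of their existence in this setting is that of [CPS].

That proof starts from an $O(t^{1/2})$ approximation of $\tilde\omega_t$ in $C^{k,\alpha}$ by the semi-Ricci-flat metric, obtained from Li's gluing construction [L2] and its refinement by Chiu and Lin [CL]. It then builds an approximately harmonic form whose error has fibre average $O(t)$. The error is removed by a parametrix, assembled from Green operators on cylinders and an ODE on the base, and a Neumann series.

### What is new

1. **A simpler argument.** We use no approximate solution, parametrix or rate of convergence. The form is given by Hodge theory, and conservation of flux shows that it has no zeros (§2).
2. **Weaker input.** The gluing asymptotics are replaced by an older pointwise lower bound for $\tilde\omega_t$. The cylindrical structure we need follows from that bound by one integration by parts (§3).
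3. **Real singular fibres.** The proof in [CPS] assumes that no critical value is real (Assumption 3.1 there). The statement of [CPS, Theorem 1.1] also allows a real fibre with a pair of conjugate nodes. Our proof covers the statement as written.
4. **Other fibrations.** In case (b), there is no restriction on the dimension, the type of the smooth fibres, or the singularities of the non-real fibres.

Several ideas have precedents. The inverse-area ansatz of [CPS] is an approximate form of flux conservation. Compactness combined with a Liouville theorem on a cylinder is a standard device, used for these metrics by Hein and Tosatti [HT]. Cylindrical limits along smooth fibres are due to Tosatti and Zhang [TZ]. Li [L1, L3] showed that $df$ is asymptotically parallel near mildly singular fibres, using a fibre diameter bound and a Harnack inequality. Step 3 below proves the version we need directly. We do not invoke any of these convergence results.

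### The quoted estimates

Besides Yau's theorem and textbook material, we use two facts. Throughout, $C$ denotes a positive constant independent of $t$.

**Fact A (lower bounds).**

* (A1) $\tilde\omega_t\ge C^{-1}t^{-1}f^*\omega_Y$ on $X$ [T, Lemma 3.1].
* (A2) $\tilde\omega_t\ge C^{-1}\omega_X$ on any fixed compact set disjoint from the singular fibres [T, Theorem 2.2].
* (A3) If $f_*(i^{n^2}\Omega\wedge\bar\Omega)\le C\omega_Y$, then $\tilde\omega_t\ge C^{-1}\omega_X$ on all of $X$ [L1, Theorem 1.2]. This hypothesis holds when $f$ is Lefschetz and $n\ge3$ [L1, Example 2.1].

The sources state these bounds for the rescaled metric $t\tilde\omega_t$. They are Schwarz-lemma estimates, derived by the maximum principle from $L^\infty$ bounds on Kähler potentials. In particular, (A3) does not depend on the conjectural Hölder estimate used in later parts of [L1]. We need (A3) only when there is a real singular fibre.

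**Fact B (interior regularity).** *If $\omega$ is a Ricci-flat Kähler form on the unit ball of $\mathbb C^n$ with $\Lambda^{-1}\omega_{\rm Eucl}\le\omega\le\Lambda\omega_{\rm Eucl}$, then $\|\omega\|_{C^k(B_{1/2})}\le C(n,k,\Lambda)$ for every $k$.*

This is the classical Calabi (or Evans–Krylov) estimate. It is, for example, the stationary case of the main result of [SW].

## 2. The flux argument

This section is purely Riemannian. Let $L$ be any closed connected manifold of dimension at least 2, with a submersion $\theta:L\to\mathbb R/2\pi\mathbb Z$.

The form $d\theta$ has no zeros, so it is not exact. Its periods therefore form a group $\ell\mathbb Z\subset2\pi\mathbb Z$ with $\ell>0$. Lift $\theta$ to a map $L\to\mathbb R/\ell\mathbb Z$. The lift is a fibre bundle that is surjective on fundamental groups, so its fibres $F_a$ are connected. Put $F=F_0$.

Fix a vector field $V$ with $d\theta(V)=1$, and let $\phi_\tau$ be its flow. For $t>0$ and $a\in[0,\ell]$, define
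$$\Phi_{t,a}:\mathbb R\times F\to L,\qquad \Phi_{t,a}(s,x)=\phi_{a+\sqrt t\,s}(x).$$
This local diffeomorphism identifies $\{0\}\times F$ with $F_a$, and $\Phi_{t,a}^*d\theta=\sqrt t\,ds$.

**Definition.** A family of metrics $(g_t)_{0<t\le1}$ on $L$ *has cylindrical limits* if, for all sequences $t_j\to0$ and $a_j\in[0,\ell]$, a subsequence of $\Phi_{t_j,a_j}^*g_{t_j}$ converges in $C^\infty_{\rm loc}(\mathbb R\times F)$ to a Riemannian metric $g$ for which $ds$ is parallel.

Such a limit is a product. Indeed, $|ds|_g$ is a positive constant, so $r=s/|ds|_g$ has parallel unit gradient. The gradient flow of $r$ is complete because $r$ is proper. Flowing from $\{0\}\times F$ gives $g=dr^2+h$, where $h$ is a metric on $F$.

**Proposition 2.** *Suppose that $(g_t)$ has cylindrical limits, and let $\eta_t$ be the $g_t$-harmonic representative of $[d\theta]$. Then*
$$\liminf_{t\to0}\ \frac{\min_L|\eta_t|}{\max_L|\eta_t|}>0 .$$

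*Proof.* Since $[d\theta]\neq0$, we may rescale $\eta_t$ so that $\max_L|\eta_t|=1$. Let $\nu=\nabla\theta/|\nabla\theta|$. As $d^*\eta_t=0$, the divergence theorem shows that the flux
$$Q_t=\int_{F_a}\eta_t(\nu)\,dA_{g_t}$$
does not depend on $a$.

**Claim.** *For any sequences $t_j\to0$ and $p_j\in L$, there are $\mu\in\mathbb R$ and $A\in(0,\infty)$ such that, along a subsequence,*
$$|\eta_{t_j}(p_j)|\to|\mu|\qquad\text{and}\qquad Q_{t_j}\to\mu A .$$

Choose $a_j\in[0,\ell]$ with $p_j\in F_{a_j}$, and put $\Phi_j=\Phi_{t_j,a_j}$. Pass to a subsequence with $\Phi_j^*g_{t_j}\to g=dr^2+h$.

Since $\Phi_j^*d\theta$ is exact, we can write $\Phi_j^*\eta_{t_j}=du_j$, with $u_j$ vanishing at a fixed base point. With respect to $\Phi_j^*g_{t_j}$, the function $u_j$ is harmonic and $|du_j|\le1$. By interior elliptic estimates, a subsequence converges in $C^\infty_{\rm loc}$ to a $g$-harmonic function $u$ with $|du|\le1$.

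Let $\psi$ be an eigenfunction on $F$, with $\Delta_h\psi=-\lambda\psi$ and $\lambda>0$. Then $b(r)=\int_Fu(r,\cdot)\,\psi\,dA_h$ satisfies $b''=\lambda b$ and has bounded derivative on $\mathbb R$. Hence $b=0$. Since $F$ is connected, $u$ depends only on $r$. Being harmonic, it satisfies $du=\mu\,dr$ for a constant $\mu$.

Uniform convergence on the compact slice $\{0\}\times F$ now gives the Claim, with $A=\operatorname{Vol}(F,h)$.

Suppose the proposition fails, so that $\min_L|\eta_{t_j}|\to0$ for some $t_j\to0$. Apply the Claim at minimum points of $|\eta_{t_j}|$. Then $\mu=0$, so $Q_{t_j}\to0$ along a subsequence. Along that subsequence, apply the Claim at maximum points. Now $|\mu|=1$, so along a further subsequence $Q_{t_j}$ has a nonzero limit. This is a contradiction. ∎

## 3. Proof of Theorem 1

The form $-\sigma^*\tilde\omega_t$ is a Ricci-flat Kähler form in $[\omega_t]$, so it equals $\tilde\omega_t$ by uniqueness. Thus $\sigma$ is an isometry, and $L$ is a closed totally geodesic submanifold of $(X,\tilde g_t)$.

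Identify $\mathbb{CP}^1\setminus\{\pm i\}$ with $\mathbb C/2\pi\mathbb Z$ through $\zeta\mapsto\tan(\zeta/2)$. Conjugation becomes $\zeta\mapsto\bar\zeta$. We also write $\zeta$ for $\zeta\circ f$, so that $\theta=\zeta|_L$. At $p\in L$, the differential $d\zeta$ is complex linear and nonzero, and $T_pX=T_pL\oplus JT_pL$. Hence $\theta$ is a submersion.

By Proposition 2, it suffices to show that $g_t=\tilde g_t|_L$ has cylindrical limits.

### Step 1. A two-sided bound near $L$

Fix a compact neighbourhood $K$ of $L$ containing no critical point of $f$. In case (b), choose it disjoint from the singular fibres. By Fact A, $\tilde\omega_t\ge C^{-1}\omega_t$ on $K$.

The volume form $\tilde\omega_t^n$ is a constant multiple of $i^{n^2}\Omega\wedge\bar\Omega$, and its total mass is $\int_X\omega_t^n\le Ct^{-1}$. Since $df\neq0$ on $K$, we have there
$$\tilde\omega_t^n\le Ct^{-1}\omega_X^n\le Ct^{-1}f^*\omega_Y\wedge\omega_X^{n-1}\le C\omega_t^n .$$
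So the eigenvalues of $\tilde\omega_t$ relative to $\omega_t$ are bounded away from zero, and their product is bounded above. Therefore
$$C^{-1}\omega_t\le\tilde\omega_t\le C\omega_t\quad\text{on }K. \tag{1}$$

### Step 2. Limits exist

Let $t_j\to0$ and $a_j\in[0,\ell]$, and put $\Phi_j=\Phi_{t_j,a_j}$. We may assume $a_j\to a$. Set
$$R_j=t_j^{-1/2},\qquad w_j=R_j(\zeta-a_j)\quad\text{on }X_j=\{|\zeta-a_j|<1\}\subset X .$$
Then $w_j$ is a proper holomorphic map from $X_j$ onto the disc of radius $R_j$, and $w_j\circ\Phi_j=s$ for $|s|<R_j$.

Cover $F_a$ by finitely many holomorphic charts $U\subset K$ with coordinates
$$(\zeta,z)\in\{|\zeta-a|<\delta\}\times B,$$
where $\delta<1/2$ and $B\subset\mathbb C^{n-1}$ is a ball. Take each $U$ relatively compact in a larger chart.

For large $j$, use $(w,z)=(w_j,z)$ as coordinates on $U$. Their ranges exhaust $\mathbb C\times B$. In these coordinates the metric of $\omega_{t_j}$ is uniformly equivalent to
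$$(1+t_j^{-1})|d\zeta|^2+|dz|^2=(1+t_j)|dw|^2+|dz|^2 .$$
By (1), so is $\tilde g_{t_j}$. By Fact B and Arzelà–Ascoli, a subsequence of $\tilde g_{t_j}$ converges in each of these charts, in $C^\infty_{\rm loc}(\mathbb C\times B)$, to a Riemannian metric.

In the same coordinates, on the open set where $\phi_a(x)\in U$,
$$\Phi_j(s,x)=\big(s,\ z(\phi_{a_j+\sqrt{t_j}\,s}(x))\big)\ \longrightarrow\ \big(s,\ z(\phi_a(x))\big)\quad\text{in }C^\infty_{\rm loc}. \tag{2}$$
The limit map is an immersion, and these open sets cover $\mathbb R\times F$. Hence $\Phi_j^*g_{t_j}$ converges in $C^\infty_{\rm loc}(\mathbb R\times F)$ to a Riemannian metric $g$.

### Step 3. The form $ds$ is parallel for $g$

We work on the whole of $(X_j,\tilde g_{t_j})$, which may contain singular fibres, and drop the index $j$ from $w_j$ and $R_j$. Put $v=\operatorname{Re}w$. By (A1),
$$|dv|^2\le C\quad\text{on }X_j. \tag{3}$$

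Since $w$ is holomorphic and the metric is Kähler, $\operatorname{Re}w$ and $\operatorname{Im}w$ are harmonic, with orthogonal gradients of equal length. So for $\chi$ smooth and compactly supported in $\{|w|<R\}$,
$$\Delta(\chi\circ w)=|dv|^2\,(\Delta_0\chi)\circ w,$$
where $\Delta_0$ is the Euclidean Laplacian. For the same reason, the coarea Jacobian of $w$ is $|dv|^2$.

Every smooth fibre $X_y$ of $f$ has volume
$$\mathcal V=\frac1{(n-1)!}\int_{X_y}\tilde\omega_t^{\,n-1}=\frac1{(n-1)!}\int_{X_y}\omega_X^{n-1},$$
which is independent of $y$ and $t$. There are only finitely many singular fibres, so the coarea formula gives
$$\int_{X_j}|\Delta(\chi\circ w)|=\mathcal V\int_{\mathbb C}|\Delta_0\chi| . \tag{4}$$

Fix a smooth function $\rho:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[\frac34,\infty)$. Take $\chi(w)=\rho(\log|w|/\log R)$, with $\chi(0)=1$. Then
$$\Delta_0\chi=\frac{\rho''(\log|w|/\log R)}{|w|^2(\log R)^2},\qquad\text{so}\qquad\int_{\mathbb C}|\Delta_0\chi|=\frac{2\pi\|\rho''\|_{L^1}}{\log R}. \tag{5}$$

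Because the metric is Ricci-flat, Bochner's formula reads $|\nabla dv|^2=\frac12\Delta|dv|^2$. Multiply by $\chi\circ w$, which has compact support in $X_j$, and integrate by parts. By (3), (4) and (5),
$$\int_{\{|w|\le\sqrt R\}}|\nabla dv|^2\ \le\ \frac12\int_{X_j}|dv|^2\,\Delta(\chi\circ w)\ \le\ \frac{C}{\log R}\ \longrightarrow\ 0 . \tag{6}$$

In each chart of Step 2, $v$ is a fixed coordinate function and the metrics converge smoothly. Hence the Hessians $\nabla dv$ converge locally uniformly on $\mathbb C\times B$, and by (6) their limit is zero.

Since $L$ is totally geodesic, the Hessian of $v|_L$ is the restriction of $\nabla dv$ to $TL$. As $v\circ\Phi_j=s$, the Hessian of $s$ for the metric $\Phi_j^*g_{t_j}$ is $\Phi_j^*(\nabla dv)$. By (2), this tends to zero locally uniformly. So $ds$ is parallel for $g$.

Thus $(g_t)$ has cylindrical limits, and Theorem 1 follows from Proposition 2. ∎

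**Remark.** The proof also determines the form to leading order. In the Claim, the volume of $F_{a_j}$ tends to $A$, and the pullback of $d\theta/|d\theta|$ tends to $dr$. The sequences $t_j$ and $p_j$ were arbitrary, so with the normalisation $\max_L|\eta_t|=1$,
$$\sup_{a}\ \sup_{F_a}\left|\eta_t-\frac{Q_t}{\operatorname{Vol}(F_a,g_t)}\,\frac{d\theta}{|d\theta|}\right|\longrightarrow0\qquad(t\to0).$$
The inverse-area profile, which is the starting ansatz of [CPS], is therefore a consequence of the argument. We do not recover the $O(t^{1/2})$ error estimate obtained in the course of their proof. That estimate is not part of their theorem and is not needed for the application to $G_2$-manifolds.

## References

Theorem numbers in [CPS], [L1] and [T] refer to the arXiv versions.

[CL] S.-K. Chiu and Y.-S. Lin, *Special Lagrangian submanifolds in K3-fibered Calabi–Yau 3-folds*, arXiv:2410.17662.

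[CPS] S.-K. Chiu, D. Platt and C. Spicer, *Nowhere-vanishing harmonic 1-forms on real loci of K3-fibred Calabi–Yau 3-folds*, arXiv:2606.31224.

[DPQB] M. R. Douglas, D. Platt, Y. Qi and R. Barbosa, *Harmonic 1-forms on real loci of Calabi–Yau manifolds*, arXiv:2405.19402.

[HT] H.-J. Hein and V. Tosatti, *Higher-order estimates for collapsing Calabi–Yau metrics*, Camb. J. Math. 8 (2020); arXiv:1803.06697.

[JK] D. Joyce and S. Karigiannis, *A new construction of compact torsion-free $G_2$-manifolds by gluing families of Eguchi–Hanson spaces*, J. Differential Geom. 117 (2021).

[L1] Y. Li, *On collapsing Calabi–Yau fibrations*, J. Differential Geom. 117 (2021); arXiv:1706.10250.

[L2] Y. Li, *A gluing construction of collapsing Calabi–Yau metrics on K3 fibred 3-folds*, Geom. Funct. Anal. 29 (2019), 1002–1047.

[L3] Y. Li, *Collapsing Calabi–Yau fibrations and uniform diameter bounds*, Geom. Topol. 27 (2023), 397–415.

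[SW] M. Sherman and B. Weinkove, *Interior derivative estimates for the Kähler–Ricci flow*, Pacific J. Math. 257 (2012), 491–501.

[T] V. Tosatti, *Adiabatic limits of Ricci-flat Kähler metrics*, J. Differential Geom. 84 (2010); arXiv:0905.4718.

[TZ] V. Tosatti and Y. Zhang, *Infinite-time singularities of the Kähler–Ricci flow*, Geom. Topol. 19 (2015).
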